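# A short proof of Buchała's completion theorems for weighted shifts on directed trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchała characterized the initial weights, on a rooted directed tree with one branching vertex, that have a subnormal or a completely hyperexpansive completion with prescribed numbers of atoms. We prove both theorems by one elementary argument. Inversion turns backward extension of moments into forward extension, and each new moment is then obtained by adding a divided difference to the current measure. No result on truncated moment problems is assumed.

## 1. Known results and what is new

For classical weighted shifts, subnormal completions were studied by Stampfli [St] and by Curto and Fialkow [CF2]. Completely hyperexpansive completions were studied by Jabłoński, Jung, Kwak and Stochel [JJKS].

Jabłoński, Jung and Stochel [JJS] characterized both classes of shifts on directed trees. For trees with one branching vertex, Exner, Jung, Stochel and Yun restated subnormal completion in terms of measures [E1, Lemma 4.7]. They solved the 2-atomic problem for two generations and a trunk of length one [E2, Theorem 4.1]. Lee [L, Proposition 2.8] gave the restatement in the completely hyperexpansive case.

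The general theorems, for any finite trunk and any number of generations, are due to Buchała [B, Theorems 5.1 and 6.1]. His is the only proof I know of. It rests on the Kreĭn–Nudel'man theory [KN, Chapters III–IV]: solvability, determinacy, and the existence, extremality and determinantal description of principal representations. He transfers this theory from compact intervals to $(0,\infty)$ and $(0,1]$. He then develops a theory of backward extensions, using an asymptotic analysis of quotients of determinants.

**What is new is the proof.** All of that moment theory is replaced by Section 3, which uses only Lagrange interpolation and the intermediate value theorem. The Hankel-matrix solution of the truncated Stieltjes problem [CF1] is not needed either. The two theorems are proved together, and Buchała's upper bounds on the numbers of atoms are not required. The only quoted input is the standard moment criterion for the two operator classes, stated in Section 2, on which [B] also relies.

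Some ingredients are classical; see [KN, KS]. Lemma 1(a) is the Chebyshev–Markov argument. The measures $\nu_n$ below are the Gauss and Gauss–Radau rules, whose nodes are known to interlace. Identity (2) is a form of the formula for the difference of consecutive convergents of a Stieltjes continued fraction. The simplification comes from using (2) to *define* the next measure, which makes its existence a linear interpolation problem.

## 2. The theorem

Fix integers $\kappa\ge0$ and $p\ge1$, and let $\eta\in\{2,3,\dots,\infty\}$. The tree consists of a trunk $-\kappa\to\dots\to-1\to0$ and $\eta$ branches $0\to(i,1)\to(i,2)\to\cdots$. A weighted shift acts on the $\ell^2$ space of the vertices by
$$Se_v=\sum_{v\to u}\lambda_ue_u .$$
It is bounded exactly when $\sup_v\sum_{v\to u}|\lambda_u|^2<\infty$.

We are given positive weights $\lambda_{-k}$ for $0\le k<\kappa$ and $\lambda_{i,j}$ for $1\le j\le p$. A *completion* is a bounded weighted shift whose weights extend these. With empty products equal to 1, put
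$$\gamma_{i,k}=\prod_{j=2}^{k+1}\lambda_{i,j}^2,\qquad \pi_k=\prod_{j=0}^{k-1}\lambda_{-j}^2 .$$
We treat two cases at once.

| | Case (S) | Case (H) |
|---|---|---|
| *admissible* means | subnormal | completely hyperexpansive |
| $I$ | $(0,\infty)$ | $(0,1]$ |
| $q$ | $p-1$ | $p-2$ |
| $h_n(v)$ | $\Vert S^ne_v\Vert^2$ | $\Vert S^{n+1}e_v\Vert^2-\Vert S^ne_v\Vert^2$ |
| $s_{i,k}$, $0\le k\le q$ | $\gamma_{i,k}$ | $\gamma_{i,k+1}-\gamma_{i,k}$ |
| $b_0$ | $1$ | $\sum_i\lambda_{i,1}^2-1$ |
| $b_k$, $1\le k\le\kappa$ | $1/\pi_k$ | $(\lambda_{-k+1}^2-1)/\pi_k$ |

In case (H) we assume, as in [B], that $p\ge2$, that $\lambda_{i,j}>1$ for $2\le j\le p$, and that $\sum_i\lambda_{i,1}^2<\infty$. In both cases $s_{i,k}>0$, and every completion satisfies $h_k((i,1))=s_{i,k}$ and $h_0(-k)=\pi_kb_k$.

**Moment criterion** ([JJS, Theorem 6.1.3] for (S); [JJS, Lemma 7.1.4] and [A, Remark 1] for (H)). *A bounded weighted shift is admissible if and only if, for each vertex $v$, there is a compactly supported positive measure $\mu_v$ on the closure $\bar I$ with $h_n(v)=\int t^n\,d\mu_v$ for all $n\ge0$.*

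Such a measure is unique, by the Weierstrass theorem.

The *index* of a finitely atomic measure on $I$ is its number of atoms, except that an atom at $1$ counts $\frac12$ when $I=(0,1]$. A positive measure $\mu$ *represents* $(u_0,\dots,u_{n-1})$ if it has compact support in $I$ and $\int t^j\,d\mu=u_j$ for $0\le j<n$. Define the threshold
$$\tau_I(u_0,\dots,u_{n-1})=\inf\Big\{\int t^{-1}\,d\mu:\ \mu\text{ represents }(u_0,\dots,u_{n-1})\Big\},$$
with $\inf\varnothing=\infty$. This is Buchała's $t_\infty$ or $t_1$.

**Theorem.** *In case (S), let $(K_i)$ be a bounded family of positive integers. In case (H), let each $2K_i$ be a positive integer. The following are equivalent.*

*(i) There is an admissible completion for which each $\mu_{(i,1)}$ is a measure on $I$ of index $K_i$.*

*(ii) There are positive numbers $s_{i,-1},\dots,s_{i,-\kappa-1}$ satisfying (A)–(D) below.*

*For every $i$ and $-\kappa-1\le k<q$,*
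$$s_{i,k}>\tau_I(s_{i,k+1},\dots,s_{i,q})\qquad\text{if }k>q-2K_i,\tag{A}$$
$$s_{i,k}=\tau_I(s_{i,k+1},\dots,s_{i,k+2K_i})\qquad\text{if }k\le q-2K_i.\tag{B}$$
*Further,*
$$\sum_i\lambda_{i,1}^2s_{i,-k-1}=b_k\quad(0\le k<\kappa),\qquad \sum_i\lambda_{i,1}^2s_{i,-\kappa-1}\le b_\kappa.\tag{C}$$
*Finally,*
$$\sup_i\Big(-\frac{Q_i^{(K_i-1)}(0)}{Q_i^{(K_i)}(0)}\Big)<\infty\ \text{ in case (S)},\qquad \sup_i s_{i,0}<\infty\ \text{ in case (H)}.\tag{D}$$
*Here $Q_i$ is a polynomial of degree $K_i$ vanishing at the atoms of some $K_i$-atomic measure representing $(s_{i,-\kappa-1},\dots,s_{i,q})$. Conditions (A) and (B) alone guarantee that such a measure exists. It is unique if $2K_i\le p+\kappa+1$.*

Theorem 5.1 of [B] is case (S) with $K_i\le\lceil(p+\kappa+1)/2\rceil$. Theorem 6.1 of [B] is case (H) with $K_i\le(p+\kappa)/2$. Small differences of formulation are explained in Section 5.1.

## 3. Adding one moment at a time

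Fix $a\ge0$. For a positive measure $\nu$ on $[a,\infty)$, write $m_j(\nu)=\int x^j\,d\nu$. The *order* of $\nu$ is the number of points in its support, where $a$ counts once and every other point counts twice. The zero measure has order $0$. Until Corollary 3, all measures are positive measures on $[a,\infty)$, and the moments mentioned are finite.

**Lemma 1.** *Let $\nu$ have finite order $n$.*

*(a) If $\rho\ne\nu$ and $m_j(\rho)=m_j(\nu)$ for $j<n$, then $m_n(\rho)>m_n(\nu)$.*

*(b) For every $\varepsilon>0$ there is a measure $\rho$ of order $n+1$ with $m_j(\rho)=m_j(\nu)$ for $j<n$ and $m_n(\rho)=m_n(\nu)+\varepsilon$.*

*Proof.* (a) Let $P$ be the monic polynomial of degree $n$ with a double zero at each atom of $\nu$ in $(a,\infty)$, and a simple zero at $a$ if $a$ is an atom. Then $P\ge0$ on $[a,\infty)$, so
$$m_n(\rho)-m_n(\nu)=\int P\,d(\rho-\nu)=\int P\,d\rho\ge0 .$$
If equality holds, then $\rho$ is carried by the support of $\nu$. This set has at most $n$ points, so every function on it agrees with a polynomial of degree less than $n$. Hence $\rho=\nu$.

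(b) If $n=0$, take $\rho=\varepsilon\delta_a$. Otherwise write $\nu=\sum_{j=1}^kw_j\delta_{x_j}$ with $w_j>0$ and $x_1<\dots<x_k$. Then $n=2k-1$ if $x_1=a$, and $n=2k$ if $x_1>a$. Put $F(x)=\prod_j(x-x_j)$, and let $R$ be the monic polynomial of degree $n+1-k$ with
$$R(x_j)=-\frac{\varepsilon}{w_jF'(x_j)}\quad(1\le j\le k),\qquad R(a)=0\ \text{ if $n$ is even}.\tag{1}$$
It exists because (1) prescribes values at $n+1-k$ distinct points.

The values $R(x_j)$ alternate in sign, and $R(x_k)<0$. So $R$ has a zero in each of the $k$ intervals $(x_1,x_2),\dots,(x_{k-1},x_k),(x_k,\infty)$. Together with $a$ when $n$ is even, these are all its zeros.

Thus the monic polynomial $W=FR$ has $n+1$ simple real zeros. Read from the right, they belong alternately to $R$ and $F$, starting with $R$. Hence $W'>0$ at the zeros of $R$. Define
$$\rho=\nu+\varepsilon\sum_{W(z)=0}\frac{\delta_z}{W'(z)}.\tag{2}$$
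By (1), $\varepsilon/W'(x_j)=-w_j$, so the atoms of $\nu$ cancel. What remains is a positive measure whose support is the zero set of $R$. Its order is $n+1$.

Finally, for $0\le j\le n$, Lagrange's formula reads
$$x^j=\sum_{W(z)=0}\frac{z^j}{W'(z)}\,\frac{W(x)}{x-z}.$$
Comparing coefficients of $x^n$ shows that $\sum_z z^j/W'(z)$ is $0$ for $j<n$ and $1$ for $j=n$. So $\rho$ has the required moments. ∎

Let $\theta(c_0,\dots,c_{n-1})$ be the infimum of $m_n(\rho)$ over the measures $\rho$ on $[a,\infty)$ that have compact support not containing $0$ and satisfy $m_j(\rho)=c_j$ for $j<n$. For $n=0$ this infimum is $0$. Then
$$\theta\big(m_0(\nu),\dots,m_{n-1}(\nu)\big)=m_n(\nu)\qquad\text{whenever $\nu$ has order $n$}.\tag{3}$$
Indeed, Lemma 1(a) gives "$\ge$". If $\nu$ has no atom at $0$, it attains this bound. Otherwise $a=0$ and $n$ is odd. The measures from Lemma 1(b) then have even order, hence no atom at $0$, and letting $\varepsilon\to0$ gives "$\le$".

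**Proposition 2.** *Let $d$ be a positive integer, even if $a=0$. Let $c_0,\dots,c_L$ be real, with $c_0>0$. There is a measure $\nu$ of order $d$ with $m_j(\nu)=c_j$ for $0\le j\le L$ if and only if, for $1\le n\le L$,*
$$c_n>\theta(c_0,\dots,c_{n-1})\ \text{ when }n<d,\qquad c_n=\theta(c_{n-d},\dots,c_{n-1})\ \text{ when }n\ge d .$$
*The measure is unique if $d\le L+1$.*

*Proof.* A measure $\nu$ of order $d$ has no atom at $0$. So $x^{n-d}\nu$ also has order $d$, and (3) gives
$$m_n(\nu)=\theta\big(m_{n-d}(\nu),\dots,m_{n-1}(\nu)\big)\qquad(n\ge d).\tag{4}$$

Both directions use the same construction. Starting from $\nu_0=0$, we build measures $\nu_n$ of order $n$ with $m_j(\nu_n)=c_j$ for $j<n$. Given $\nu_n$, identity (3) says that $m_n(\nu_n)=\theta(c_0,\dots,c_{n-1})$. If $c_n$ exceeds this number, Lemma 1(b) supplies $\nu_{n+1}$.

Suppose $\nu$ exists. At each step $n\le\min(d-1,L)$ we have $\nu\ne\nu_n$, since their orders differ. Lemma 1(a) gives $c_n>m_n(\nu_n)$. This is the required inequality, and it lets the construction continue. The required equalities are (4).

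Conversely, suppose the conditions hold. The inequalities and $c_0>0$ let the construction reach $\nu=\nu_d$; for $L<n<d$, choose any $c_n>m_n(\nu_n)$. Then $m_n(\nu)=c_n$ for $n<d$. The same holds for $d\le n\le L$ by induction, because both sequences obey the recursion (4).

For uniqueness, note that by Lemma 1(a) each of two distinct solutions would have a larger $d$-th moment than the other. ∎

**Corollary 3.** *Fix $i$ and real numbers $s_{i,-1},\dots,s_{i,-\kappa-1}$. Conditions (A) and (B) hold for this $i$ if and only if there is a measure $\mu_i$ on $I$ of index $K_i$ with*
$$\int t^k\,d\mu_i=s_{i,k}\qquad(-\kappa-1\le k\le q).\tag{5}$$
*The measure is unique if $2K_i\le q+\kappa+2$.*

*Proof.* Take $a=0$ in case (S) and $a=1$ in case (H). For an integer $r$, send $\mu$ to the image $\nu$ of $t^r\mu$ under $x=1/t$. This is a bijection from the measures with compact support in $I$ onto the measures on $[a,\infty)$ with compact support not containing $0$. It takes index $K$ to order $2K$, and $m_j(\nu)=\int t^{r-j}\,d\mu$.

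Taking $r=n-1$ gives
$$\tau_I(u_0,\dots,u_{n-1})=\theta(u_{n-1},\dots,u_0).$$
Now take $r=q$ and apply Proposition 2 with $c_j=s_{i,q-j}$, $d=2K_i$ and $L=q+\kappa+1$. ∎

## 4. Proof of the theorem

The next lemma is the known restatement in terms of measures [E1, L], which [B] quotes. We include a proof for completeness.

**Lemma 4.** *Let $\mu_i$ be compactly supported positive measures on $\bar I$. There is an admissible completion with $\mu_{(i,1)}=\mu_i$ for all $i$ if and only if:*

*(α) $\int t^k\,d\mu_i=s_{i,k}$ for $0\le k\le q$;*

*(β) $\mu_i(\{0\})=0$, and the numbers $s_{i,k}:=\int t^k\,d\mu_i$, $-\kappa-1\le k<0$, satisfy (C);*

*(γ) in case (S), the supports lie in a common interval $[0,M]$; in case (H), $\sup_is_{i,0}<\infty$.*

*Proof.* Put $\mu=\sum_i\lambda_{i,1}^2\mu_i$. For any completion, the vectors $S^ne_u$ belonging to distinct children $u$ of $v$ are orthogonal. Hence
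$$h_{n+1}(v)=\sum_{v\to u}|\lambda_u|^2h_n(u).\tag{6}$$
Applying this along the trunk gives
$$\big(h_n(-\kappa)/\pi_\kappa\big)_{n\ge0}=(b_\kappa,\dots,b_0,g_0,g_1,\dots),\qquad g_n=\sum_i\lambda_{i,1}^2h_n((i,1)).\tag{7}$$

*Necessity.* Condition (α) is immediate. Condition (γ) follows from boundedness, with $M=\|S\|^2$ in case (S). Let $\sigma=\mu_{-\kappa}/\pi_\kappa$. By (7), the compactly supported measures $t^{\kappa+1}\sigma$ and $\mu$ have the same moments, so they are equal. Thus $\mu(\{0\})=0$ and
$$\int t^{-k-1}\,d\mu=\int_{t>0}t^{\kappa-k}\,d\sigma .$$
The right side is $b_k$ for $0\le k<\kappa$, and $b_\kappa-\sigma(\{0\})$ for $k=\kappa$. This proves (β).

*Sufficiency.* Put $s_{i,k}=\int t^k\,d\mu_i>0$ for all $k\ge0$. Extend $\gamma_{i,k}$ to all $k\ge0$ by its relation to $s_{i,k}$ in the table, and set $\lambda_{i,k+2}=(\gamma_{i,k+1}/\gamma_{i,k})^{1/2}$. By (α), these weights extend the data.

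Their squares are at most $M$ in case (S) and at most $1+s_{i,0}$ in case (H). The sum $\sum_i\lambda_{i,1}^2$ is finite by assumption in case (H). In case (S) it is at most $M\int t^{-1}d\mu\le M$. So we have a completion, and $h_n((i,1))=\int t^n\,d\mu_i$ for all $n\ge0$.

Let $c\ge0$ be the slack in the inequality in (C). By (7), the measure $\pi_\kappa(t^{-\kappa-1}\mu+c\delta_0)$ has moments $h_n(-\kappa)$. Every vertex $u$ other than $-\kappa$ and the $(i,1)$ is the only child of its parent $v$. By (6), we may inductively take $\mu_u=\lambda_u^{-2}\,t\,\mu_v$. The moment criterion now shows that the completion is admissible. ∎

**Proof of the Theorem.** A measure $\mu_i$ of finite index satisfies (5) exactly when $t^{-\kappa-1}\mu_i$ represents $(s_{i,-\kappa-1},\dots,s_{i,q})$. The two measures have the same atoms. So Corollary 3 gives the existence and uniqueness assertions.

In case (S), $-Q_i^{(K_i-1)}(0)/Q_i^{(K_i)}(0)$ is the arithmetic mean of these atoms. It lies between $M_i/K_i$ and $M_i$, where $M_i$ is the largest atom. Since $(K_i)$ is bounded, (D) is equivalent to (γ) for these measures. In case (H), the two conditions are identical.

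If (i) holds, put $\mu_i=\mu_{(i,1)}$ and $s_{i,k}=\int t^k\,d\mu_i>0$ for $-\kappa-1\le k<0$. Lemma 4 gives (5), (C) and (D). Corollary 3 gives (A) and (B).

If (ii) holds, Corollary 3 gives measures $\mu_i$ of index $K_i$ satisfying (5). In case (S), take those corresponding to the polynomials $Q_i$. They satisfy (α), (β) and (γ), so Lemma 4 gives (i). ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. Comparison with the formulation in [B]

Buchała defines the thresholds only for *strictly positive* sequences $(u_0,\dots,u_{n-1})$. This means that, for some compact interval $J\subset I$, the functional $t^j\mapsto u_j$ is positive on every nonzero polynomial of degree less than $n$ that is nonnegative on $J$.

This restriction changes nothing. Under (A) and (B), each argument of $\tau_I$ consists of the first $n\le2K_i$ moments of a measure $t^{k+1}\mu_i$ of index $K_i$. Choose $J$ to be a neighbourhood in $I$ of its atoms. A nonzero polynomial that is nonnegative on $J$ and vanishes at all the atoms has at least $2K_i$ zeros, counted with multiplicity. So every such argument is strictly positive.

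When $2K_i=p+\kappa+2$, the range of (A) printed in [B, Theorem 5.1] includes $k=-\kappa-2$, for which no unknown is declared. We have omitted that index. Introducing an extra unknown gives an equivalent statement, since its threshold is finite by Corollary 3. In [B, Theorem 6.1], the undefined last argument $s_{i,p-1}$ is a misprint for $s_{i,p-2}$.

### 5.2. Finitely many atoms suffice

The construction also proves [B, Remark 5.2] and its analogue for case (H), including the uniform support bound needed when $\eta=\infty$:

*If an admissible completion exists, then (i) holds for some $K_i\le\lceil(p+\kappa+1)/2\rceil$ in case (S), and for some $K_i\le(p+\kappa)/2$ in case (H).*

By Lemma 4, the measures $\mu_{(i,1)}$ are carried by a common interval $(0,M]$, with $M=1$ in case (H). Let $a=1/M$, and let $\rho$ be the image of $t^q\mu_{(i,1)}$ under $x=1/t$. Its moments $c_0,\dots,c_L$ are finite, where $L=q+\kappa+1$.

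Run the construction of Proposition 2. By Lemma 1, at each step $n\le L$ either $\nu_n=\rho$ or $\nu_{n+1}$ exists. We obtain a measure on $[a,\infty)$ of order at most $L+1$ with moments $c_0,\dots,c_L$. Transforming back gives a measure on $(0,M]$ that obeys the stated bound. Do this for each $i$ and apply Lemma 4.

### 5.3. The infinite trunk

Buchała shows that data on an infinite trunk have a subnormal completion if and only if their finite-trunk truncations have subnormal completions with uniformly bounded norms [B, Theorem 5.7]. He leaves open whether the uniform bound can be dropped. It cannot.

Take $\eta=2$, $p=1$, $\lambda_{1,1}=\lambda_{2,1}=1$ and $\lambda_{-k}^2=(k+3)/(k+2)$ for $k\ge0$. Then $b_k=2/(k+2)$.

For finite $\kappa$, run the construction with $a=0$ and the moments $c_j=1/(j+1)$ of Lebesgue measure on $[0,1]$. By Lemma 1 it never stops. For even $d\ge\kappa+2$, let $\mu_1=\mu_2$ be the image of $\nu_d$ under $t=1/x$. Lemma 4 gives a subnormal completion.

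Now suppose the infinite trunk had a subnormal completion $S$. Apply Lemma 4 to its restrictions to the trees with finite trunk. The image of $\frac12(\mu_{(1,1)}+\mu_{(2,1)})$ under $x=1/t$ then has moments $1/(j+1)$ for all $j\ge0$. These are bounded, so this measure is carried by $[0,1]$ and equals Lebesgue measure there. But it gives no mass to $[0,\|S\|^{-2})$, a contradiction.

## References

[A] A. Athavale, On completely hyperexpansive operators, *Proc. Amer. Math. Soc.* 124 (1996), 3745–3752.

[B] M. Buchała, Subnormal and completely hyperexpansive completion problem for weighted shifts on directed trees, arXiv:2207.01593.

[CF1] R. E. Curto, L. A. Fialkow, Recursiveness, positivity, and truncated moment problems, *Houston J. Math.* 17 (1991), 603–635.

[CF2] R. E. Curto, L. A. Fialkow, Recursively generated weighted shifts and the subnormal completion problem, *Integral Equations Operator Theory* 17 (1993), 202–246.

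[E1] G. R. Exner, I. B. Jung, J. Stochel, H. Y. Yun, A subnormal completion problem for weighted shifts on directed trees, *Integral Equations Operator Theory* 90 (2018), article 72.

[E2] G. R. Exner, I. B. Jung, J. Stochel, H. Y. Yun, A subnormal completion problem for weighted shifts on directed trees, II, *Integral Equations Operator Theory* 92 (2020), article 8.

[JJKS] Z. J. Jabłoński, I. B. Jung, J. A. Kwak, J. Stochel, Hyperexpansive completion problem via alternating sequences; an application to subnormality, *Linear Algebra Appl.* 434 (2011), 2497–2526.

[JJS] Z. J. Jabłoński, I. B. Jung, J. Stochel, Weighted shifts on directed trees, *Mem. Amer. Math. Soc.* 216 (2012), no. 1017.

[KN] M. G. Kreĭn, A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, Amer. Math. Soc., 1977.

[KS] S. Karlin, W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.

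[L] E. Y. Lee, A completely hyperexpansive completion problem for weighted shifts on directed trees with one branching vertex, *Filomat* 37 (2023), 4047–4064.

[St] J. G. Stampfli, Which weighted shifts are subnormal?, *Pacific J. Math.* 17 (1966), 367–379.
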